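\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\let\ve=\varepsilon
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\mode}{\mathbin{\,\mathrm{mod}^*}}

\title{The least eigenvalue of the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be the least eigenvalue of the form
$\sum_{Q<q\le 2Q}\sum_{a\mode q}|S(\varphi,a/q)|^2$ on sequences of length~$N$.
Ramar\'e proved that $\lambda\ge Q^2e^{-cN/Q}$ when $N/\sqrt{\log N}\ll Q\le20N$.
We extend this bound to the exact point where the form degenerates, which is
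$Q\sim\frac\pi3\sqrt N$, and we find the optimal exponent throughout:
$\lambda=Q^2\exp(-(\kappa(N/Q^2)+o(1))N/Q)$ as $N/Q\to\infty$. The function $\kappa$ is
continuous, satisfies $\kappa(0)=\pi$, and is elementary on $[0,2/5]$.
Away from degeneracy we determine $\lambda$ up to a bounded power of $2+N/Q$.
\end{abstract}

\section{Introduction and results}

\subsubsection*{Main consequence}
For a complex sequence $(\varphi_n)_{1\le n\le N}$, put
$S(\varphi,x)=\sum_{n\le N}\varphi_ne(nx)$. Our subject is how small $S(\varphi,\cdot)$
can be, in mean square, on the Farey fractions.

\begin{thm}\label{main}
There is an absolute constant $c$ such that, whenever $Q\ge1$ and
$Q/20\le N\le\sum_{Q<q\le2Q}\phi(q)$, every sequence $\varphi$ satisfies
\begin{equation}\label{lower}
  \sum_{Q<q\le2Q}\ \sum_{a\mode q}|S(\varphi,a/q)|^2\ge Q^2e^{-cN/Q}\sum_n|\varphi_n|^2 .
\end{equation}
When $N/Q\to\infty$ in this range, the least value of $c$ that is admissible for the pair
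$(N,Q)$ is $\kappa(N/Q^2)+o(1)$, where $\kappa$ is defined in~\eqref{defK}, with $\theta=1$.
In particular it is $\pi+o(1)$ if also $Q/\sqrt N\to\infty$.
\end{thm}

O.~Ramar\'e \cite[Theorem 1.1]{Ra} proved \eqref{lower}, with an unspecified $c$, for
$cN/\sqrt{\log N}\le Q\le20N$. He notes that the Riemann Hypothesis lets his proof reach
$Q=N/(\log N)^{1-\ve}$. Theorem~\ref{main} is unconditional and reaches
$Q\sim\frac\pi3\sqrt N$. Its upper limit for $N$ cannot be increased even by~1, since
a non-zero $S(\varphi,\cdot)$ could then vanish at all the fractions.

The proof has four steps.
\begin{itemize}
\item We count the fractions near a rational $a/h$. After rescaling, their density is a
function $\rho$ that does not depend on $a/h$.
\item We solve an extremal problem on the real line in which $\rho$ is the constraint.
This gives~$\kappa$.
\item We place a copy of the solution on each arc of a Farey dissection. This tells us
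which fractions to use as interpolation nodes, and gives the lower bound. A minimum
principle gives the matching upper bound.
\item When $N$ equals the number of fractions, we estimate a product of cyclotomic
polynomials. The Prime Number Theorem is used only for this endpoint.
\end{itemize}

\subsubsection*{A general setup}
It costs nothing to treat the complete Farey sequence as well. Fix $\theta\in[0,1]$. For
$Q\ge1$, let $\F$ be the 1-periodic set of rationals whose reduced denominator lies in
$(\theta Q,2Q]$. Its number of points modulo~1 is
\[
  M=\sum_{\theta Q<q\le2Q}\phi(q)\sim\alpha_*Q^2,\qquad \alpha_*=3(4-\theta^2)/\pi^2\in(0.9,1.3).
\]
We put
\[
  \lambda=\lambda(N,Q)=\min_{\|\varphi\|_2=1}\sum_{y\in\F/\Z}|S(\varphi,y)|^2,\qquad \tau=N/Q .
\]
This quantity is non-increasing in $N$, is at most $M$, and is positive exactly when $N\le M$.

\subsubsection*{The exponent}
The local density is
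\[
  \rho(u)=\frac1{u^2}\sum_{\theta|u|<n\le2|u|}\phi(n),\qquad \rho(0)=0 .
\]
It is bounded, vanishes for $|u|<1/2$, and tends to $\alpha_*$ at infinity. Let $\Lambda$ be
the operator that multiplies $e(\xi u)$ by $2|\xi|$, taken in the sense of distributions
(see Section~\ref{extremal}). Write $\osc f=\sup f-\inf f$. For $0\le\alpha\le\alpha_*$ we define
\begin{equation}\label{defK}
\begin{gathered}
  K(\alpha)=\inf\bigl\{\osc f:\ f:\R\to\R\text{ bounded and continuous},\
  \Lambda f\ge\alpha-\rho\bigr\},\\
  \kappa(\alpha)=2K(\alpha)/\alpha\quad(\alpha\ne0).
\end{gathered}
\end{equation}
We set $\kappa(0)=\pi$, and $\kappa(\alpha)=\kappa(\alpha_*)$ for $\alpha>\alpha_*$.

\begin{thm}\label{exponent}
The function $K$ is finite, convex and non-decreasing. The function $\kappa$ is continuous and
non-decreasing. If $0<\alpha\le2/5$, write $\alpha=\frac8\pi p\sqrt{1-p^2}$ with $0<p<0.16$. Then
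\begin{equation}\label{explicit}
  \kappa(\alpha)=\pi\,\frac{2p-\artanh p}{p\sqrt{1-p^2}}
  =\pi+\frac{\pi^3}{384}\alpha^2+\Ocal(\alpha^4).
\end{equation}
At the other end, $K(\alpha_*)=\osc U$, where
\begin{equation}\label{defU}
  U(u)=\int_0^2m(t)\log|2\sin\pi tu|\,dt\quad(u\ne0),\qquad
  m(t)=\sum_{\theta<kt\le2}\mu(k).
\end{equation}
\end{thm}

\subsubsection*{The size of the least eigenvalue}
Theorem~\ref{main} comes from the following more precise statement.

\begin{thm}\label{precise}
For $0<\ve<1$, $Q\ge1$ and $1\le N\le(1-\ve)M$, we have
\begin{equation}\label{sharp}
  \log\frac{Q^2}{\lambda(N,Q)}=\kappa\Bigl(\frac N{Q^2}\Bigr)\frac NQ
  +\Ocal_\ve\Bigl(\log\Bigl(2+\frac NQ\Bigr)\Bigr).
\end{equation}
As $Q\to\infty$, the same formula holds with error term $o(Q)$, uniformly for $1\le N\le M$.
\end{thm}

For instance, $\lambda=Q^2e^{-\pi\tau}(2+\tau)^{\Ocal(1)}$ when $N$ is large and $Q\ge N^{3/5}$.
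We do not determine the power of $2+\tau$, and for $2/5<\alpha<\alpha_*$ we describe
$\kappa(\alpha)$ only through the extremal problem.

\subsubsection*{Two further consequences}
It is asked in \cite{Ra} whether $\lambda\gg N$ as soon as $Q\ge N^{1/2+\ve}$. The answer is no,
and the threshold is $Q\sim\pi N/\log N$.

\begin{cor}\label{question}
There is a constant $C$ such that, for large $N$, we have $\lambda\ge N$ if
$\pi N/Q\le\log N-C\log\log N$, and $\lambda\le N/\log N$ if $\pi N/Q\ge\log N+C\log\log N$.
\end{cor}

For the complete Farey sequence with $N=M$, the lower bound of \cite[Theorem 1.2]{RaBook}, as
quoted in \cite{Ra}, is $\exp(-(\frac12+o(1))N\log N)$. The true exponent is of size $\sqrt N$.

\begin{cor}\label{square}
If $\theta=0$ and $N=M\to\infty$, then
$\lambda=\exp\bigl(-(\frac{\pi}{\sqrt3}\osc U+o(1))\sqrt N\bigr)$.
\end{cor}

\subsection*{Notation}
We write $e(z)=e^{2i\pi z}$, $\|x\|=\dist(x,\Z)$, and $\dirac_u$ for the Dirac mass at $u$. The
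Poisson extension of $f$ to the upper half-plane is $\tilde f$; its values lie in
$[\inf f,\sup f]$. ``Periodic'' means 1-periodic, and relations between densities hold almost
everywhere. A set is $\delta$-spaced if distinct points are at least $\delta$ apart; $\F$ is
$(4Q^2)^{-1}$-spaced. We put $D_\ell(x)=\ell^{-1}\sum_{0\le j<\ell}e(jx)$, so that
$D_\ell(x)\ll(1+\ell\|x\|)^{-1}$. Constants may depend on~$\theta$.

\section{Related works}

\subsubsection*{On the large sieve form}
The closest work is \cite{Ra}; we refer to its arXiv version, not having seen the revision
announced there. The function $\alpha_*-\rho$ is what the transform $\hat W^\star$ of that paper
becomes for the sharp weight $W(t)=t\mathbf 1_{(\theta,2]}(t)$. We use neither its
$\delta$-symbol nor its spectral decomposition. J.-C.~Schlage-Puchta \cite{SP} has lower bounds for
random sequences. F.~Boca \& M.~Radziwi\l\l{} \cite{BR} proved that the eigenvalues have a
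limiting distribution when $N/Q^2$ has a positive limit; this does not control the least one.
The size of products of consecutive cyclotomic polynomials on the unit circle, and its link
with the Prime Number Theorem, was studied by F.~Amoroso~\cite{Am}.

\subsubsection*{On polynomials and discrete sets}
That a gap on the circle produces an exponentially small eigenvalue is classical; see D.~Slepian
\cite{Sl}. The idea that the density of the nodes is an upper constraint in an equilibrium
problem is due to E.~Rakhmanov \cite{Rk}; see also P.~Dragnev \& E.~Saff \cite{DS}, and
A.~Kuijlaars \cite{Ku} for equally spaced nodes. Writing the solution as an integral of
unconstrained ones, as we do in Section~\ref{values}, follows V.~Buyarov \& E.~Rakhmanov
\cite{BuR}. R.~Shah \& J.~Urschel \cite{SU} express the exponential rate of the condition number of
a square Vandermonde matrix through the range of a logarithmic potential. Fekete points, and the
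use of spare bandwidth to localize an interpolation formula, are standard devices.

In those results the rate is read off from the limiting distribution of the nodes. Farey fractions
are equidistributed, so that rate is zero here. Our exponent comes from the shrinking gaps around
all rationals of denominator up to a multiple of~$Q$, and these must be handled together.

\part{The local problem}

\section{Farey fractions near a rational}

\begin{lem}\label{count}
Let $a/h$ be reduced, $h\ge1$, $T\ge2$, and let $I\subset[-T,T]$ be an interval. Then, with an
absolute implied constant,
\[
  \#\{y\in\F:\ Q(hy-a)\in I\}=\frac Qh\int_I\rho(u)\,du+\Ocal(T\log T).
\]
\end{lem}

\begin{proof}
Choose integers with $hc_0-aq_0=1$. Every integer pair is uniquely
$(c,q)=n(c_0,q_0)+j(a,h)$, and then $\gcd(c,q)=\gcd(n,j)$ and $Q(hc/q-a)=nQ/q$.
The value $n=0$ gives at most one point. For $n\ne0$ we need $\gcd(j,n)=1$ and
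$q/Q\in I_n=\{t\in(\theta,2]:n/t\in I\}$. This interval is empty if $|n|>2T$. By M\"obius
inversion, the number of such $j$ is
$\frac{\phi(|n|)}{|n|}\frac Qh|I_n|+\Ocal(d(|n|))$, where $d$ is the divisor function.
Now $|I_n|=\int_I\mathbf 1_{\theta<n/u\le2}\,|n|u^{-2}du$, and we sum over~$n$.
\end{proof}

\begin{lem}\label{rho}
We have $\rho(u)\ge u^{-2}$ for $|u|\ge1/2$, with equality if $|u|<1$. We have
$\rho(u)\ge4/9$ for $|u|\ge3/2$.
\end{lem}

\begin{proof}
The first claim holds because $(|u|,2|u|]$ contains an integer. For the second we may take
$\theta=1$ and $u>0$. For $j/2\le u<(j+1)/2$ and $j=3,\dots,19$, the values of $u^2\rho(u)$ are
\[
  3,\,4,\,8,\,8,\,14,\,16,\,22,\,22,\,32,\,34,\,46,\,46,\,54,\,58,\,74,\,74,\,92,
\]
and each is at least $(j+1)^2/9$. For $u\ge10$ we use $\phi(n)\ge n-\sum_{p|n}n/p$ and
$|\sum_{v<n\le2v}n-\frac32v^2|\le\frac32v$. With $p$ running over primes, these give
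\begin{align*}
  \rho(u)&\ge\frac32\Bigl(1-\sum_p\frac1{p^2}\Bigr)-\frac3{2u}\Bigl(1+\sum_{p\le2u}\frac1p\Bigr)\\
  &\ge0.82-\frac3{2u}\Bigl(2.46+\log\frac u{10}\Bigr)>0.45 .\qedhere
\end{align*}
\end{proof}

\section{Extremal functions}\label{extremal}

\subsection{The operator $\Lambda$}
For bounded smooth $f$, we have
\begin{equation}\label{defLambda}
  \Lambda f(u)=\frac1{\pi^2}\int_0^\infty\frac{2f(u)-f(u+v)-f(u-v)}{v^2}\,dv .
\end{equation}
By duality, $\Lambda$ extends to a continuous map from $L^1(du/(1+u^2))$ to distributions. It
commutes with translations, and $\Lambda[f(c\,\cdot)]=c(\Lambda f)(c\,\cdot)$ for $c>0$. Outside
the support of $f$,
\begin{equation}\label{outside}
  \Lambda f(u)=-\frac1{\pi^2}\int_\R\frac{f(v)\,dv}{(u-v)^2}.
\end{equation}
Also, $-\pi\Lambda f$ is the boundary value of $\partial_v\tilde f(u+iv)$. This gives the
classical formulas
\begin{gather}
  \Lambda\log|u|=-\dirac_0,\qquad
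  \Lambda\log|2\sin\pi tu|=t-\sum_{n\in\Z}\dirac_{n/t}\quad(t>0),\label{logs}\\
  \Lambda w_b=1-\frac{|u|}{\sqrt{u^2-b^2}}\mathbf 1_{|u|>b},\quad\text{where }
  w_b(u)=\pi\sqrt{\max(b^2-u^2,0)}.\label{circle}
\end{gather}
Indeed the three extensions are $\log|z|$, $\log|1-e(tz)|$ and $\pi\Im(\sqrt{z^2-b^2}-z)$.

Finally, let $J=(-R,R)$. On the real line, the Green function of
$\mathbb C\setminus(\R\setminus J)$ is
\[
  \mathcal G(u,v)=\log\frac{R^2-uv+\sqrt{(R^2-u^2)(R^2-v^2)}}{R|u-v|}\qquad(u,v\in J),
\]
and is zero for $u\notin J$. It satisfies $\Lambda\mathcal G(\cdot,v)=\dirac_v$ in $J$, and
$0\le\mathcal G(u,v)\le\log(4R/|u-v|)$ on $J^2$. So the integral operator $\mathcal G$ is compact
and symmetric on $L^2(J)$. For bounded $f$, the function $\mathcal Gf$ is continuous on $\R$,
vanishes outside $J$, and satisfies $\Lambda\mathcal Gf=f$ in~$J$.

\begin{lem}[Minimum principle]\label{minimum}
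Let $f$ be bounded and continuous on $\R$, and let $\Omega$ be bounded and open. If $f\ge0$
outside $\Omega$ and $\Lambda f\ge0$ in $\Omega$, then $f\ge0$.
\end{lem}

\begin{proof}
Suppose $\min f=-2\gamma<0$. The set $\{f\le-\gamma\}$ is a compact subset of $\Omega$.
Convolve $f$ with a smooth probability density supported in $[-\eta,\eta]$. For small $\eta$, the
result $f_\eta$ is not constant and attains its minimum at a point $u_0$ within $\eta$ of this
compact set. Then $\Lambda f_\eta(u_0)\ge0$ by hypothesis, while $\Lambda f_\eta(u_0)<0$
by~\eqref{defLambda}.
\end{proof}

\subsection{Existence}
We call $g$ \emph{extremal at level $\alpha$} if it is continuous, non-negative and compactly
supported, and if $\sigma=\alpha-\Lambda g$ is a function such that
\[
  0\le\sigma\le\rho\ \text{ on }\R,\qquad \sigma=\rho\ \text{ on }\{g>0\}.
\]
For such a $g$ and any bounded continuous $f$, Lemma~\ref{minimum} gives
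\begin{equation}\label{compare}
  \Lambda f\ge\alpha-\rho\ \text{ in }\{g>0\}\quad\Longrightarrow\quad g\le f-\inf f .
\end{equation}
So there is at most one extremal function, which we denote by $g_\alpha$. It is non-decreasing
in $\alpha$, and $K(\alpha)=\max g_\alpha$.

\begin{lem}\label{exist}
Let $0<\ve\le1/4$. There is $R=R(\ve)\ge2$ such that, for $0\le\alpha\le\alpha_*-\ve$, the
function $g_\alpha$ exists, is supported in $[-R/2,R/2]$, and satisfies
\begin{equation}\label{tails}
  0\le\sigma(u)-\alpha\le R^2/u^2,\qquad \rho(u)-\sigma(u)\ge\ve/2\qquad(|u|\ge R).
\end{equation}
\end{lem}

\begin{proof}
We first build a barrier. Choose $R_0\ge1$ with $\rho(u)\ge\alpha_*-\ve/4$ for $|u|\ge R_0$. Put
$b=R_0e^{4/\ve}$ and $f_0=\frac\ve2\int_{R_0}^bw_t\,dt/t$. By \eqref{circle}, $\Lambda f_0=2$ for
$|u|<R_0$, and everywhere
\[
  \Lambda f_0\ge-\frac\ve2\int_0^1\Bigl(\frac1{\sqrt{1-t^2}}-1\Bigr)\frac{dt}t=-\frac\ve2\log2 .
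\]
Hence $\Lambda f_0\ge\alpha-\rho$. Choose $R\ge2b$ with $\int f_0\le\ve R^2/2$.

The set of $\sigma\in L^2(J)$ with $0\le\sigma\le\rho$ is convex and weakly compact. The weakly
continuous functional $\int_J(\alpha-\sigma)\,\mathcal G(\alpha-\sigma)$ attains its minimum on it,
at $\sigma_0$ say. Let $g=\mathcal G(\alpha-\sigma_0)$. The first variation shows that $\sigma_0$
maximizes $\int_Jg\sigma$ over the same set. Thus $\sigma_0=\rho$ on $\{g>0\}$ and $\sigma_0=0$ on
$\{g<0\}$.

In $\{g<0\}$ we have $\Lambda g=\alpha\ge0$, so $g\ge0$ by Lemma~\ref{minimum}. In $\{g>0\}$ we have
$\Lambda(f_0-g)\ge0$, so $g\le f_0$. In particular $g$ is supported in $[-b,b]$.
The distribution $\sigma=\alpha-\Lambda g$ equals $\sigma_0$ in $J$, and is given by \eqref{outside}
for $|u|>b$. For $|u|\ge R$ this yields
\[
  0\le\sigma(u)-\alpha\le\frac4{\pi^2u^2}\int f_0\le\frac{\ve R^2}{4u^2}.
\]
Since $\rho\ge\alpha+3\ve/4$ there, \eqref{tails} holds and $g$ is extremal.
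\end{proof}

\section{The exponent. Proof of Theorem~\ref{exponent}}\label{values}

\subsection{The range $\alpha\le2/5$}
Let $p$ be as in the theorem, and put $b(t)=1/(2\sqrt{1-t^2})$. We claim that
\[
  g=\frac8\pi\int_0^pw_{b(t)}\,\frac{1-2t^2}{\sqrt{1-t^2}}\,dt
\]
is extremal at level $\alpha$. The weights have total mass $\frac8\pi p\sqrt{1-p^2}=\alpha$. So
\eqref{circle} shows that $\sigma=\alpha-\Lambda g$ vanishes for $|u|<1/2$. For $|u|=b(x)$ with
$0<x<1$, it gives
\[
  \sigma(u)=\frac8\pi\int_0^{\min(x,p)}\frac{1-2t^2}{\sqrt{x^2-t^2}}\,dt\ge0 .
\]
For $x\le p$ this equals $4(1-x^2)=u^{-2}$. By Lemma~\ref{rho}, $\sigma=\rho$ on
$\{g>0\}=(-b(p),b(p))$. For $x>p$ we find
\[
  \frac\pi8\bigl(u^{-2}-\sigma(u)\bigr)=(1-x^2)\arccos\frac px-p\sqrt{x^2-p^2}.
\]
If $x\le0.9$, this is non-negative because $\arccos(p/x)\ge\sqrt{x^2-p^2}$ and $1-x^2>p$.
If $0.9\le x\le\sqrt8/3$, it is at least $1.39/9-0.16\cdot0.95>0$. Hence
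$\sigma\le u^{-2}\le\rho$ for $1/2\le|u|\le3/2$. Beyond that, $\sigma$ decreases with $|u|$, so
$\sigma\le4/9\le\rho$. The claim is proved, and
\[
  K(\alpha)=g(0)=4\int_0^p\frac{1-2t^2}{1-t^2}\,dt=8p-4\artanh p .
\]
This is \eqref{explicit}.

\subsection{The endpoint}
The Prime Number Theorem, in the form $\sum_{k\le x}\mu(k)\ll x/\log^3(2x)$ for $x\ge1$, gives
\begin{equation}\label{PNT}
  m(t)\ll t^{-1}\log^{-3}(4/t)\qquad(0<t\le2).
\end{equation}
For $s>1$ we have $\int_0^2m(t)t^{s-1}dt=(2^s-\theta^s)/(s\zeta(s))$. Therefore $\int_0^2m(t)\,dt=0$ and
$\int_0^2t\,m(t)\,dt=\alpha_*$.

We have $\int_T^{2T}\bigl|\log|2\sin\pi tu|\bigr|dt\ll T\log(2+1/(T|u|))$. With \eqref{PNT}, this
shows that the integral \eqref{defU} converges uniformly for $u$ away from~0, and that the integral
of the absolute value is $\ll\log(2+1/|u|)$. Since $\int m=0$, we may divide $2\sin\pi tu$ by
$2\pi u$ in \eqref{defU}, and so $U$ has a limit at~0. Thus $U$ is bounded and continuous on~$\R$.
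By Fubini's theorem,
\begin{equation}\label{Utilde}
  \tilde U(z)=\int_0^2m(t)\log|1-e(tz)|\,dt\qquad(\Im z>0).
\end{equation}
Next we integrate the second formula of \eqref{logs} against $m(t)$. The term $n=0$ disappears.
In the others we substitute $u=n/t$, and obtain
\[
  \Lambda U=\alpha_*-\frac1{u^2}\sum_{n\ge1}n\,m(n/|u|)=\alpha_*-\rho .
\]
Hence $K(\alpha)\le\osc U$ for $\alpha\le\alpha_*$. By its definition $K$ is convex and
non-decreasing, with $K(0)=0$. So $\kappa$ is non-decreasing and continuous on $(0,\alpha_*)$, and
\eqref{explicit} covers the point~0.

It remains to show that $\lim_{\alpha\uparrow\alpha_*}K(\alpha)\ge\osc U$. As
$\alpha\uparrow\alpha_*$, the functions $g_\alpha$ increase to a function $g$ with
$0\le g\le\lim K(\alpha)$ and $\Lambda(g-U)\ge0$. Let $f$ be a mollification of $g-U$. The function
$\tilde f(u+i|v|)$ is bounded and continuous on the plane, and its Laplacian is
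$-2\pi\Lambda f\otimes\dirac_0\le0$. A bounded superharmonic function on the plane is constant.
So $g-U$ is almost everywhere constant, and $\osc U\le\lim K(\alpha)$. This proves
Theorem~\ref{exponent}.

\part{From the local problem to the large sieve}

\section{Interpolation ingredients}

Let $X$ be a periodic $\delta$-spaced set with $n$ points modulo~1. For $y\in X/\Z$ and $\eta>0$, put
\[
  L_y(x)=\prod_{y'\in X/\Z,\ y'\ne y}\frac{e(x)-e(y')}{e(y)-e(y')},\qquad
  V_\eta(x)=\sum_{y'\in X/\Z}\log|1-e(x-y'+i\eta)| .
\]

\begin{lem}\label{lagrange}
For $0<\eta\le1$ and real $x$, we have $\log|L_y(x)|\le V_\eta(x)-V_\eta(y)+\Ocal(\eta/\delta)$.
\end{lem}

\begin{proof}
The identity $|1-e(t+i\eta)|^2=4e^{-2\pi\eta}(\sin^2\pi t+\sinh^2\pi\eta)$ gives
\[
  |L_y(x)|^2\le e^{2V_\eta(x)-2V_\eta(y)}\prod_{y'\ne y}
  \Bigl(1+\frac{\sinh^2\pi\eta}{\sin^2\pi(y-y')}\Bigr).
\]
The logarithm of the product is $\ll\sum_{j\ge1}\log(1+\eta^2/(j\delta)^2)\ll\eta/\delta$.
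\end{proof}

\begin{lem}\label{sampling}
Suppose that $n\ge N+Q$ and $\delta\le1/Q$. Let $G$ be real, continuous and periodic, and suppose
that $s=n-\Lambda G$ is a bounded function with $|\#(X\cap I)-\int_Is|\le B$ for all bounded
intervals $I$. Then every $\varphi$ of length $N$ satisfies
\[
  \|\varphi\|_2^2\ll_B Q^{-1}(Q\delta)^{-8B-1}e^{2\osc G}\sum_{y\in X/\Z}|S(\varphi,y)|^2 .
\]
\end{lem}

\begin{proof}
Fix $x$ and $y$, and let
\[
  F(t)=\log\Bigl|\frac{e(t)-e(x+i\delta)}{e(t)-e(y+i\delta)}\Bigr| .
\]
The triangle inequality gives $|F|\le\log(1+\|x-y\|/\delta)$. The quotient is constant or runs once
round a circle, so $F$ is monotone on each of two arcs. Its variation over a period is thus at most
$4\log(1+\|x-y\|/\delta)$. Comparing Fourier coefficients, we find
$\int_0^1Fs=\tilde G(x+i\delta)-\tilde G(y+i\delta)\le\osc G$. Since $\int_0^1s=n$, an integration
by parts gives
\[
  V_\delta(x)-V_\delta(y)=\sum_{t\in X/\Z}F(t)\le\osc G+4B\log(1+\|x-y\|/\delta).
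\]
By Lemma~\ref{lagrange},
$L_y(x)\ll e^{\osc G}(Q\delta)^{-4B}(1+Q\|x-y\|)^{4B}$.

Let $A=\lceil4B\rceil+2$ and $\ell=\lfloor Q/A\rfloor+1$. Then
$e(-t)S(\varphi,t)D_\ell(t-x)^A$ is a polynomial in $e(t)$ of degree less than $n$. We interpolate it
on $X$ and evaluate at $t=x$:
\[
  |S(\varphi,x)|\ll_Be^{\osc G}(Q\delta)^{-4B}\sum_{y\in X/\Z}\frac{|S(\varphi,y)|}{(1+Q\|x-y\|)^2}.
\]
Now apply Cauchy's inequality, with $\sum_y(1+Q\|x-y\|)^{-2}\ll(Q\delta)^{-1}$, and integrate over
$x\in[0,1]$.
\end{proof}

\section{Choosing the nodes. The lower bound}

\subsection{A global density}

\begin{lem}\label{global}
Let $0<\ve\le1/4$, $0\le\alpha\le\alpha_*-\ve$ and $Q\ge Q_0(\ve)$. There is a continuous periodic
$G$ with $0\le G\le QK(\alpha)$ such that $s=\alpha Q^2-\Lambda G$ is a bounded non-negative
function and
\begin{equation}\label{room}
  \int_Is\le\#(\F\cap I)+B_0
\end{equation}
for all bounded intervals $I$. Here $B_0$ depends only on $\ve$.
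\end{lem}

\begin{proof}
Take $R$ and $\sigma$ from Lemma~\ref{exist}. Let $T_0\ge4R$ be large in terms of $\ve$, let $Q\ge T_0$,
and put $H=\lfloor Q/T_0\rfloor$ and $T=Q/H\in[T_0,2T_0]$.

We cut $\R$ at the mediants of consecutive reduced fractions $a/h$ with $h\le H$. On the arc of
$a/h$ we use the variable $u=u_{a/h}(x)=Q(hx-a)$. If $h^\pm$ are the neighbouring denominators, the
ends of the arc are $u=\pm Q/(h+h^\pm)$, and $H<h+h^\pm\le2H$. So the arc contains $\{|u|<T/2\}$
and lies in $\{|u|\le T\}$. Define
\[
  G(x)=\sum_{h\le H}\ \sum_{a\in\Z,\ (a,h)=1}\frac Qh\,g_\alpha\bigl(u_{a/h}(x)\bigr).
\]
Each term is supported inside its own arc, so $0\le G\le QK(\alpha)$. On the arc of $a/h$,
\[
  s(x)=Q^2\bigl(\sigma(u)+E(x)\bigr),\qquad
  E(x)=\sum_{a'/h'\ne a/h}\bigl(\sigma(u')-\alpha\bigr),\quad u'=u_{a'/h'}(x).
\]
Every $u'$ satisfies $|u'|\ge T/2$, so \eqref{tails} gives $0\le E\le R^2\sum u'^{-2}$.
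We claim that
\begin{equation}\label{others}
  E\ll R^2/T^2\ \text{ on the whole arc},\qquad E\ll R^2h/(QT)\ \text{ if }|u|\le T/2,
\end{equation}
with absolute constants.

To see this, put $j=ah'-a'h\ne0$, so that $u'=(jQ+h'u)/h$. For a given $j$, the integer $h'$ lies
in one class modulo $h$ and determines $a'$. There are thus at most $2H/h$ fractions with this~$j$.
If $|j|\ge2$ or $|u|\le T/2$, then $|u'|\ge|j|Q/(2h)$. These terms contribute
$\ll hH/Q^2=h/(QT)\le T^{-2}$ to $\sum u'^{-2}$. There remains the case $j=\pm1$, $|u|>T/2$. For
each sign the $u'$ are distinct members of a progression of difference $u$, and $|u'|\ge T/2$.
They contribute $\ll T^{-2}$. This proves \eqref{others}.

We take $T_0$ so large that $E\le\ve/4$. Let $I$ be a subinterval of the arc, and $I^*$ its image in
the variable $u$. We use Lemma~\ref{count}, then $\sigma\le\rho$ and \eqref{others} for $|u|\le R$,
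and \eqref{tails} for $|u|>R$:
\begin{align*}
  \#(\F\cap I)-\int_Is&=\frac Qh\int_{I^*}(\rho-\sigma-E)\,du+\Ocal(T\log T)\\
  &\ge\frac{\ve Q}{4h}\,\bigl|I^*\setminus[-R,R]\bigr|-\Ocal(R^3/T+T\log T).
\end{align*}
This is always $\ge-\Ocal_\ve(1)$. If $I$ is the whole arc, the first term is at least $\ve T^2/8$,
so the total is non-negative once $T_0$ is large. Every bounded interval consists of whole arcs and
at most two pieces of arcs, and \eqref{room} follows.
\end{proof}

\subsection{From the density to a set of nodes}

\begin{lem}\label{select}
Let $s\ge0$ be periodic and satisfy \eqref{room}. Suppose $\int_0^1s=kn$ with $k,n$ positive
integers. Then $\F$ contains $k$ disjoint periodic sets $X$, each having $n$ points modulo~1, each
$k/(4Q^2)$-spaced, and each satisfying $|\#(X\cap I)-\frac1k\int_Is|\le2B_0+2$ for all bounded
intervals~$I$.
\end{lem}

\begin{proof}
List $\F$ in increasing order as $(y_i)_{i\in\Z}$. Put $\Sigma(x)=\int_0^xs$ and
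\[
  A(i)=\min_{j\le i}\bigl(\lfloor\Sigma(y_j)\rfloor+i-j\bigr).
\]
By \eqref{room}, the minimum exists and $\Sigma(y_i)-B_0-1\le A(i)\le\Sigma(y_i)$. We have
$A(i)=\min(A(i-1)+1,\lfloor\Sigma(y_i)\rfloor)$, and $\Sigma$ is non-decreasing, so
$A(i)-A(i-1)\in\{0,1\}$. Also $A(i+M)=A(i)+kn$. Hence $Y=\{y_i:A(i)>A(i-1)\}$ is periodic, with
$kn$ points modulo~1.

For $y_i\le x<y_{i+1}$, \eqref{room} gives $0\le\Sigma(x)-A(i)\le2B_0+1$. Therefore
$|\#(Y\cap I)-\int_Is|\le2B_0+1$. We obtain the sets $X$ by keeping every $k$-th point of $Y$, in
the $k$ possible ways.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{below}
Let $0<\ve\le1/4$, let $Q$ be large in terms of $\ve$, and suppose that
$\alpha=N/Q^2\le\alpha_*-2\ve$. Then
$\log(Q^2/\lambda)\le\kappa(\alpha)\tau+\Ocal_\ve(\log(2+\tau))$.
\end{lem}

\begin{proof}
Since $\lambda$ is non-increasing in $N$, we may assume $N\ge Q$. Put
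\[
  n=N+\lceil Q\rceil,\qquad k=\max\bigl(1,\lfloor Q\tau^{-3/2}/10\rfloor\bigr),\qquad
  \alpha'=kn/Q^2 .
\]
If $k=1$, then $\alpha\le\alpha'\le\alpha+2/Q$. If $k\ge2$, then $\alpha'\le0.3\,\tau^{-1/2}$. In both
cases $\alpha'\le\alpha_*-\ve$. We apply Lemma~\ref{global} at level $\alpha'$, and then
Lemma~\ref{select}. To each of the $k$ sets we apply Lemma~\ref{sampling}, with the function $G/k$,
$\delta=k/(4Q^2)$ and $B=2B_0+2$. Adding the results gives
\[
  Q^2/\lambda\ll_\ve(Q/k)^{8B+2}\exp\bigl(2QK(\alpha')/k\bigr),
\]
and $Q/k\ll\tau^{3/2}$.

If $k=1$, then $2QK(\alpha')=\kappa(\alpha)\tau+\Ocal_\ve(1)$, because the convex non-decreasing
function $K$ is Lipschitz on $[0,\alpha_*-\ve]$. If $k\ge2$, then \eqref{explicit} gives
\[
  2QK(\alpha')/k=\kappa(\alpha')\,n/Q=\pi\tau+\Ocal(1)\le\kappa(\alpha)\tau+\Ocal(1).\qedhere
\]
\end{proof}

\section{The upper bound}

We use one construction for small $\tau$ and another for large $\tau$.

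\begin{lem}\label{chebyshev}
For all $N,Q\ge1$ we have $\lambda\ll Q^2(1+\tau)^3e^{-\pi\tau}$.
\end{lem}

\begin{proof}
Since $\lambda\le M$, and $\lambda=0$ for $N>M$, we may assume $Q\ge2$ and $\tau\ge5$. Put
$\ell=\lceil Q\rceil$ and $n=N-2\ell$. With $\mathcal T_n$ the Chebyshev polynomial, let
\[
  C(x)=\mathcal T_n\Bigl(\frac{\cos\pi x}{\cos(\pi/(2Q))}\Bigr),\qquad
  S(x)=e\bigl((1+\tfrac n2)x\bigr)\,C(x)\,D_\ell(x)\,(1-e(\ell x)).
\]
The frequencies of $S$ are integers in $[1,N]$, so $S=S(\varphi,\cdot)$ for some $\varphi$. A point
$y\in\F$ is either an integer, where $S(y)=0$, or satisfies $\|y\|\ge1/(2Q)$, where $|C(y)|\le1$.
By the spacing of $\F$,
\[
  \sum_{y\in\F/\Z}|S(y)|^2\le4\sum_{y\in\F/\Z}|D_\ell(y)|^2\ll Q .
\]
Since $1/\cos t\ge\cosh t$ for $0\le t<\pi/2$, we have
$\max|C|=C(0)\ge\cosh(\pi n/(2Q))\gg e^{\pi\tau/2}$. Bernstein's inequality $|C'|\le\pi nC(0)$ gives
$C(1/(4N))\gg C(0)$. Hence
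$N\|\varphi\|_2^2\ge|S(1/(4N))|^2\gg\tau^{-2}e^{\pi\tau}$, and the lemma follows.
\end{proof}

\begin{lem}\label{fekete}
Let $0<\ve\le1/4$, $Q\ge2$, $N\le M$ and $\alpha=N/Q^2\le\alpha_*-\ve$. Then
$\log(1/\lambda)\ge\kappa(\alpha)\tau-\Ocal_\ve(\log Q)$.
\end{lem}

\begin{proof}
Among the periodic sets $X\subset\F$ with $N$ points modulo~1, choose one for which the Vandermonde
determinant of the $e(y)$ has largest modulus. Then $|L_y|\le1$ on $\F$, since these values are
ratios of such determinants. Writing $e(x)L_y(x)=S(\varphi,x)$, we get
$\lambda\|\varphi\|_2^2\le M$. So $|L_y|\le M/\sqrt\lambda$ on~$\R$.

Let $P(x)=\prod_{y\in X/\Z}(e(x)-e(y))$. The partial fraction expansion of $1/P$ gives
\[
  \Bigl|\frac{P(x_1)}{P(x_2)}\Bigr|
  =\Bigl|\sum_{y\in X/\Z}L_y(x_1)\frac{e(x_1)-e(y)}{e(x_2)-e(y)}\Bigr|
  \le\frac{M^2}{\sqrt\lambda\,\dist(x_2,X)} .
\]
Put $\chi=Q\mathbf 1_{[0,1/Q]}$, and let $f$ be the convolution of $\chi$ with
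$u\mapsto Q^{-1}\log|P(u/Q)|$. It is bounded and continuous. By the spacing of $X$, the mean of
$-\log\dist(x,X)$ over any interval of length $Q^{-2}$ is $\Ocal(\log Q)$. Therefore
\begin{equation}\label{oscf}
  2Q\osc f\le\log(1/\lambda)+\Ocal(\log Q).
\end{equation}
By \eqref{logs}, and since $X\subset\F$,
\[
  \Lambda f\ge\alpha-\rho_Q,\qquad\text{where }\rho_Q(u)=\frac1Q\sum_{y\in\F}\chi(u-Qy)\le5 .
\]

We now replace $\rho_Q$ by $\rho$. Take $R$ from Lemma~\ref{exist}. Lemma~\ref{count} with $a/h=0/1$
gives $\int_I(\rho_Q-\rho)\ll_\ve1/Q$ for all intervals $I\subset[-R,R]$. Let $\Delta$ equal
$\rho_Q-\rho$ on $[-R,R]$, a constant on $(R,R+1]$, and zero elsewhere, the constant being such that
$\int\Delta=0$. Then $\Delta\ll_\ve1$, and $\Delta$ has a primitive that is supported in $[-R,R+1]$
and is $\ll_\ve1/Q$.

The function $f_1=-\Delta*\log|\cdot|$ is continuous, and $\Lambda f_1=\Delta$. Write $\log|u|$ as
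$\log\max(|u|,1/Q)$ plus a function of $L^1$-norm $2/Q$, and integrate the first part by parts.
This gives $\|f_1\|_\infty\ll_\ve Q^{-1}\log Q$. Since $\Lambda(f+f_1)\ge\alpha-\rho$ in $(-R,R)$,
\eqref{compare} yields
\[
  K(\alpha)=\max g_\alpha\le\osc f+\Ocal_\ve(Q^{-1}\log Q).
\]
We conclude by \eqref{oscf} and $2QK(\alpha)=\kappa(\alpha)\tau$.
\end{proof}

\section{The case $N=M$}

\begin{lem}\label{endpoint}
As $Q\to\infty$, we have $\log(Q^2/\lambda(M,Q))\le(2\osc U+o(1))Q$.
\end{lem}

\begin{proof}
Fix $v\in(0,1)$, and take $X=\F$ and $\eta=v/Q$. By M\"obius inversion,
$V_\eta(x)=\sum_{d\le2Q}m(d/Q)\log|1-e(dx+ivd/Q)|$. Expanding the logarithm, we get
\[
  \frac{V_\eta(x)}Q=-\sum_{n\ge1}\frac{c_n}n,\qquad
  c_n=\frac1Q\sum_{d\le2Q}m(d/Q)e^{-2\pi nvd/Q}\cos(2\pi ndx).
\]
By \eqref{PNT}, for $0<t\le2$ the terms $d\le tQ$ contribute $\ll\log^{-2}(4/t)$ in absolute value
to $c_n$. Splitting at $t=n^{-1/2}$ gives $c_n\ll_v\log^{-2}(2n)$, uniformly in $x$ and $Q$. So we may
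take limits term by term.

Take any sequence of pairs $(Q,x)$ with $Q\to\infty$. After passing to a subsequence, $Q\|nx\|$ has a
limit $u_n\in[0,\infty]$ for every $n$. On each interval $[t,2]$ with $t>0$, the function $m$ is a step
function. So if $u_n=\infty$, partial summation gives $c_n\to0$. If $u_n<\infty$, then $c_n$ is a
Riemann sum and
\[
  c_n\to\int_0^2m(t)e^{-2\pi nvt}\cos(2\pi u_nt)\,dt .
\]
The set of $n$ with $u_n<\infty$ is closed under sums and positive differences. If it is empty, then
$V_\eta(x)/Q\to0$. Otherwise it is the set of multiples of some $h$, and $u_{jh}=ju_h$. Then
\eqref{Utilde} gives
\[
  V_\eta(x)/Q\to h^{-1}\tilde U(u_h+ihv).
\]
By \eqref{Utilde} again, $\tilde U(iw)\to0$ as $w\to\infty$, so $\inf U\le0\le\sup U$. In every case
the limit therefore lies in $[\inf U,\sup U]$. This proves that $\osc V_\eta\le(\osc U+o(1))Q$.

Lemma~\ref{lagrange} now gives $\log|L_y(x)|\le(\osc U+\Ocal(v)+o(1))Q$, uniformly in $x$ and $y$. For
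$\varphi$ of length $M$, interpolation on $\F$ gives
\[
  \|\varphi\|_2^2\le M\max_{x,y}|L_y(x)|^2\sum_{y\in\F/\Z}|S(\varphi,y)|^2 .
\]
Since $v$ is arbitrary, the lemma follows.
\end{proof}

\section{Deducing Theorems~\ref{precise} and~\ref{main}}

When $Q$ is bounded and $N\le M$, there are finitely many pairs $(\F,N)$, and each has $\lambda>0$. So
in both theorems we may take $Q$ large. We write $\alpha=N/Q^2$.

\subsection{Proof of Theorem~\ref{precise}}
If $N\le(1-\ve)M$, then $\alpha\le\alpha_*-\ve/2$. Lemma~\ref{below}, with $\ve/4$ in place of $\ve$,
gives the inequality $\le$ in \eqref{sharp}. For the reverse inequality there are two cases. If
$\tau\le Q^{2/3}$, then $\alpha^2\tau\le1$, so $\kappa(\alpha)\tau=\pi\tau+\Ocal(1)$ and
Lemma~\ref{chebyshev} suffices. If $\tau>Q^{2/3}$, then $\log Q\ll\log\tau$ and Lemma~\ref{fekete}
suffices.

The error in \eqref{sharp} is $\Ocal_\ve(\log Q)$, so for the second assertion it remains to treat
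$(1-\ve)M<N\le M$. There
\[
  \lambda(M,Q)\le\lambda(N,Q)\le\lambda(\lfloor(1-\ve)M\rfloor,Q).
\]
By \eqref{sharp}, Lemma~\ref{endpoint} and $K(\alpha_*)=\osc U$, the number $Q^{-1}\log(Q^2/\lambda)$ lies
between $2K((1-\ve)\alpha_*)-o(1)$ and $2K(\alpha_*)+o(1)$. So does $\alpha\kappa(\alpha)$. Since $K$ is
continuous at $\alpha_*$, letting $\ve\to0$ completes the proof.

\subsection{Proof of Theorem~\ref{main}}
Take $\theta=1$. The least admissible $c$ is $\tau^{-1}\log(Q^2/\lambda)$. For $N\le M/2$, it equals
$\kappa(\alpha)+\Ocal(\tau^{-1}\log(2+\tau))$ by \eqref{sharp}. For $M/2<N\le M$ we have $\tau\asymp Q$,
and it equals $\kappa(\alpha)+o(1)$. As $\kappa$ is bounded and $\tau\ge1/20$, the theorem follows.

\subsection{Proof of the corollaries}
Suppose $\pi\tau\le\log N-C\log\log N$. Then $Q\ge N/\log N$, and \eqref{sharp} and \eqref{explicit} give
$\lambda\ge N^2e^{-\pi\tau}(\log N)^{-\Ocal(1)}$. This is at least $N$ when $C$ is large. Suppose instead
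that $\pi\tau\ge\log N+C\log\log N$. Lemma~\ref{chebyshev} gives
$\lambda\ll N^2\tau e^{-\pi\tau}\ll N(\log N)^{1-C}$, since $\tau e^{-\pi\tau}$ decreases for $\tau\ge1$.
This proves Corollary~\ref{question}.

Corollary~\ref{square} is the case $N=M$ of Theorem~\ref{precise}, with $K(\alpha_*)=\osc U$ and
$N\sim12Q^2/\pi^2$.

\end{document}
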